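\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[letterpaper,centering]{geometry}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{question}[prop]{Question}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{rmks}[prop]{Remarks}
\newtheorem{Step}{Step}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\BB}{\mathbf B}
\newcommand{\kX}{\mathfrak X}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dist}{\operatorname{dist}}

\title{A uniform form of tight approximation}
\author{Claude}
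\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\PP^N_\R$ be a smooth rationally connected variety. We show that a real curve of degree $d$ and genus $g$ in $\PP^N$ whose real locus lies near $X$ can be replaced by a curve in $X$ of degree $O(d+g)$, each real point moving by little more than its distance to $X$. The implied constant does not depend on the curve. Hence a continuous loop in $X(\R)$ is approximated as well by rational curves in $X$ as by rational curves in $\PP^N$, up to constant factors. This property characterizes rational connectedness, and it extends the theorems of Jackson, Bernstein and Newman to all rationally connected targets. A relative version controls degrees in the tight approximation property of Benoist and Wittenberg.
\end{abstract}

\maketitle

\section{Introduction}

A smooth projective rationally connected complex variety contains a rational curve through any finite set of points \cite[IV.3.9]{Ko}. For a real variety $X$ one may ask for more: given a real curve $B$, can every map $B(\R)\to X(\R)$ be approximated by morphisms $B\to X$?

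Bochnak and Kucharz \cite{BK} proved this for $\R$-rational varieties. Benoist and Wittenberg \cite[Theorem~A]{BW} proved it for smooth cubic hypersurfaces and intersections of two quadrics of dimension $\geq2$, and for compactifications of homogeneous spaces of linear groups. Their tool is the \emph{tight approximation property} of a fibration $\kX\to B$: equivariant holomorphic sections over open sets containing $B(\R)$ are limits of algebraic sections with prescribed jets. They later established this property for rationally simply connected fibrations over complex curves \cite{BW2}. Du, Guo and Xie \cite{DGX}, building on Gournay \cite{Go}, treated complex rationally connected fibrations over the locus of good reduction. Wu \cite[Theorem~1]{Wu} then obtained tight approximation for all rationally connected fibrations, real or complex.

Less is known about the degrees of the approximating curves. For a fixed holomorphic section, Wu \cite[\S5]{Wu} reaches precision $\varepsilon$ in degree $O(\varepsilon^{-A})$, for some $A$. He also reports a linear bound for weak approximation over complex function fields.

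Let $X\subset\PP^N_\R$ be projective and let $u:B(\R)\to X(\R)$ be continuous. Set
\[
E_d(u,X)=\inf_s\ \sup_{b\in B(\R)}\dist(s(b),u(b)),
\]
where $s$ ranges over the morphisms $B\to X$ of degree $\leq d$. The numbers $E_d(u,\PP^N)$ are the subject of classical rational approximation theory, and clearly $E_d(u,X)\geq E_d(u,\PP^N)$. The best one can hope for is a reverse inequality.

\begin{question}\label{q}
Does requiring the approximating curve to lie in $X$ cost only a constant factor in the degree and in the error?
\end{question}

We determine exactly when it does.

\begin{thmintro}\label{A}
Let $X\subset\PP^N_\R$ be smooth, projective and geometrically connected, with $X(\R)\neq\varnothing$. Then $X$ is rationally connected if and only if there is a constant $C$ such that
\begin{equation}\label{compare}
E_{C(d+g)}(u,X)\leq C\,E_d(u,\PP^N)
\end{equation}
for every curve $B$ of any genus $g$ with $B(\R)\neq\varnothing$, every continuous $u:B(\R)\to X(\R)$ and every $d\geq1$.

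If $X$ is rationally connected and $\eta>0$, there are moreover $C',\delta'>0$ such that $E_{C'(d+g)}(u,X)\leq(1+\eta)E_d(u,\PP^N)$ whenever $E_d(u,\PP^N)<\delta'$.
\end{thmintro}

No regularity is assumed of $u$, and the constants depend neither on $u$ nor on $B$. The linear growth in $d$ cannot be improved, and the factor $1+\eta$ cannot be replaced by a number less than $1$ (Remarks~\ref{sharp}). Estimates for the rational approximation of real functions now pass to $X$. Here are three examples, in which $\omega$ denotes the modulus of continuity.

\begin{corintro}\label{B}
Let $X$ be a smooth projective rationally connected variety over $\R$ and let $u:\PP^1(\R)\to X(\R)$ be continuous.
\begin{enumerate}[(1)]
\item If $u$ is of class $\mathcal C^r$, with $r\geq0$, then $E_d(u,X)=O(d^{-r}\omega(u^{(r)},1/d))$.
\item If $u$ is real-analytic, then $E_d(u,X)=O(e^{-cd})$ for some $c>0$.
\item If $\PP^1(\R)$ is a finite union of closed arcs on which $u$ is real-analytic, then $E_d(u,X)=O(e^{-c\sqrt d})$ for some $c>0$.
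\end{enumerate}
\end{corintro}

Theorem~\ref{A} comes from a pointwise statement in which $u$ no longer appears. Let $\varpi$ be the nearest point projection onto $X(\CC)$. If $p:B\to\PP^N$ stays near $X$ along $B(\R)$, one would like to replace it by $\varpi\circ p$. This map is in general neither holomorphic nor defined on all of $B(\CC)$. Our main theorem provides an algebraic substitute.

\begin{thmintro}\label{C}
Let $X\subset\PP^N_\R$ be smooth, projective and rationally connected. There are $C,\delta_0>0$ with the following property. Let $B$ be a curve of genus $g$ with $B(\R)\neq\varnothing$, and let $p:B\to\PP^N_\R$ be a morphism of degree $d\geq1$ such that $p(B(\R))$ lies within distance $\delta_0$ of $X(\CC)$. For every $\eta\in(0,1]$, there is a morphism $s:B\to X$ such that:
\begin{enumerate}[(i)]
\item $\deg s\leq C\eta^{-2}(d+g)$;
\item $\dist\big(s(b),\varpi(p(b))\big)\leq\eta\dist(p(b),X(\CC))$ for all $b\in B(\R)$;
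\item $s$ and $p$ coincide on the closed subscheme $p^{-1}(X)$ of $B$.
\end{enumerate}
\end{thmintro}

By (iii), every jet of $p$ that lies in $X$ is preserved, at real and at complex points. The second main theorem deals with fibrations, singular fibres included, and with approximation on compact subsets of $B(\CC)$. We view a section of a subvariety of $B\times\PP^N$ as a map to $\PP^N$.

\begin{thmintro}\label{D}
Let $B$ be a curve over $\R$ and let $\kX\subset B\times\PP^N_\R$ be a regular closed subvariety, flat over $B$, with rationally connected generic fibre. Let $\Omega\subsetneq B(\CC)$ be a non-empty open set, stable under conjugation, containing all points with singular fibre. Let $u_0$ be an equivariant holomorphic section over $\Omega$, and let $K\subset\Omega$ be compact. There are $C,\delta>0$ with the following property.

Let $p:B\to\PP^N_\R$ be a morphism of degree $d$, and put $w(z)=\dist(p(z),\kX_z(\CC))$. If $w\leq\delta$ on $B(\R)$ and $\dist(p,u_0)\leq\delta$ on $\Omega$, then there is a section $s:B\to\kX$ with
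\[
\deg s\leq C(d+1),\qquad \dist(s,p)\leq Cw\ \text{ on }B(\R)\cup K,
\]
which coincides with $p$ on the subscheme $(\mathrm{Id},p)^{-1}(\kX)$ of $B$.
\end{thmintro}

Thus sufficiently accurate solutions of a tight approximation problem in projective space yield solutions in $\kX$, with comparable degree and comparable pointwise error. This contains Wu's approximation theorem (Corollary~\ref{tight}), which we do not use. Some hypothesis on $p$ near the singular real fibres is necessary (Remark~\ref{bad}).

Let us describe the proof of Theorem~\ref{C}. We remove $O(d)$ points from $B(\CC)$. For the hyperbolic metric of the complement, which has area $O(d+g)$, the map $p$ is uniformly Lipschitz (\S\ref{sec2}). We extend $\varpi\circ p$ to a Lipschitz map $B(\CC)\to X(\CC)$, whose $\dbar$ is bounded by a multiple of the distance from $p$ to $X$, and we insert boundedly many rational curves per unit of area (\S\ref{sec3}). We then remove the $\dbar$ by an iteration in which each move is local, so that no constant depends on the curve (\S\ref{sec4}). Theorem~\ref{A} and Corollary~\ref{B} are deduced in \S\ref{sec5}, and Theorem~\ref{D} is proved in \S\ref{sec6}.

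Cancelling a $\dbar$ by inserted spheres is the method of Gournay \cite{Go}. The families of spheres with variable first jet, and the way they are patched in along an annulus, come from \cite{DGX}; see also \cite[\S3]{Wu}. Subtracting the first Laurent terms from a localized Cauchy transform goes back to Vitushkin \cite{Vi}. To these we add the hyperbolic metric, the local iteration, and the scaling of each inserted sphere by an equation of $X$ evaluated along $p$. This scaling makes the degree independent of how close $p$ is to $X$.

\subsection{Notation and conventions}
We write $G=\mathrm{Gal}(\CC/\R)=\{1,\sigma\}$. A curve is smooth, projective and connected. Rational connectedness is meant geometrically. The degree of $p:B\to\PP^N$ is that of $p^*\mathcal O(1)$ on $B(\CC)$. Distances in $\PP^N(\CC)$ refer to the Fubini--Study metric. By GAGA and descent, an equivariant holomorphic map $B(\CC)\to X(\CC)$ is a morphism over $\R$. We denote by $\BB$ the open unit ball of $\CC^n$.

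The Cauchy transform of a bounded, compactly supported function $h$ on $\CC$ is $\zeta\mapsto\frac1\pi\int h(\zeta')(\zeta-\zeta')^{-1}$, the integral being taken for the area measure. It is continuous and of class $W^{1,4}_{\mathrm{loc}}$, and its $\dbar$ is $h\,d\bar\zeta$. Suprema of measurable functions are essential suprema.

In \S\S\ref{sec2}--\ref{sec4} we work in the setting of Theorem~\ref{C}. Discarding trivial cases, we assume that $n=\dim X>0$ and that $p(B)\not\subset X$. We choose $\delta_0$ so that $\varpi$ is smooth near the closed $4\delta_0$-neighbourhood of $X(\CC)$. The map $\varpi$ is equivariant; in particular $X(\R)\neq\varnothing$. We put
\[
w(z)=\dist(p(z),X(\CC)).
\]
This function has finitely many zeros. We fix forms $f_1,\dots,f_m$ of the same degree that generate the ideal sheaf of $X$.

The proof involves an integer $k\geq1$ and a number $\theta>0$, which is always taken small in terms of $X$ and $k$. The letter $C$ denotes constants that depend only on $X\subset\PP^N$, and $C_k$ denotes constants that may also depend on $k$. \emph{None of them depends on $B$, $p$ or $\theta$.}

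\section{The hyperbolic metric attached to a morphism}\label{sec2}

\subsection{Tubes}
Write $p=[p_0:\dots:p_N]$. Let $Z\subset B(\CC)$ be the set of zeros of those of the sections $p_i$ and $p_i+p_j$ that do not vanish identically, and let $\Sigma=B(\CC)\setminus Z$. Every non-constant ratio $p_i/p_j$ maps $\Sigma$ to $\Pi=\PP^1(\CC)\setminus\{0,-1,\infty\}$, and there is at least one such ratio. So $\Sigma$ carries a complete hyperbolic metric, which is $G$-invariant. Distances on $\Sigma$ refer to this metric. We have
\begin{equation}\label{area}
\operatorname{area}(\Sigma)=2\pi(2g-2+|Z|)\leq C(d+g).
\end{equation}

We use the collar theorem \cite[\S4.1, \S4.4]{Bu} in the following form. The cusps of $\Sigma$ and its simple closed geodesics of length $\ell<1$ have pairwise disjoint neighbourhoods, called \emph{tubes}, isometric to
\[
\{v\in\CC/\Z : y=\operatorname{Im}v\in I\}\quad\text{with the metric }\rho(y)|dv|.
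\]
For a cusp, $\rho=1/y$ and $I=(1,\infty)$. For a geodesic, $\rho=\ell/\cos(\ell y)$ and $I$ is the interval around $0$ on which $\rho<1$. If we set $\rho=1$ outside the tubes, the injectivity radius is everywhere at least $\rho/4$.

Since $|\rho'|\leq\rho^2$, the function $1/\rho$ is $1$-Lipschitz in $y$, and $\log\rho$ is $1$-Lipschitz on $\Sigma$. We also note that
\begin{equation}\label{mid}
\dist(z,\sigma z)\geq\min\big(\rho(z)/4,\ 2\dist(z,\Sigma^G)\big).
\end{equation}
Indeed, if the shortest path from $z$ to $\sigma z$ is unique, its midpoint is real.

\begin{lem}\label{tame}
The map $p$ is $C$-Lipschitz on $\Sigma$. For $t\leq1/2$, the image by $p$ of each connected component of $\{\rho<t\}$ has diameter at most $Ct$.
\end{lem}

\begin{proof}
At a point where $|p_j|$ is largest, the $p_i/p_j$ are affine coordinates of modulus at most $1$. It is therefore enough to prove both claims for a non-constant ratio $\varphi:\Sigma\to\Pi$, with the spherical metric on the target. That metric is at most a constant times the hyperbolic metric of $\Pi$, so the first claim follows from the Schwarz--Pick lemma.

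For the second claim we may assume $t$ small. Let $A$ be a component of $\{\rho<t\}$. It is a union of circles $y=\mathrm{const}$, whose images have hyperbolic length less than $t$.

If these images are not contractible in $\Pi$, they lie in the three cusp neighbourhoods of $\Pi$ where the injectivity radius is less than $t/2$. These have spherical diameter at most $Ct$, and $\varphi(A)$ lies in only one of them because it is connected.

Otherwise, $\varphi$ lifts on the whole tube to a holomorphic map to the unit disc, which we may take to vanish at a point of $A$. The tube extends beyond each finite end of $A$ by at least $1/t-1$ in the coordinate $y$. Expanding the lift in powers of $e^{2\pi iv}$ shows that its modulus on $A$ is at most $Ce^{-2\pi/t}$.
\end{proof}

\subsection{Necks, cells and holes}\label{patches}
A \emph{neck} is a component $A=\{y_1<y<y_2\}$ of $\{\rho<\theta\}$. We put $A^+=\{y_1-1<y<y_2+1\}$. In a cusp we have $y_2=\infty$, and we add the puncture to $A$ and $A^+$. The sets $A^+$ are pairwise disjoint, and $\rho<2\theta$ on them. The \emph{rings} of $A$ are the sets $A\cap\{j\leq y<j+1\}$ for $j\in\Z$.

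We cover $\Sigma_\theta=\{\rho\geq\theta\}$ with two kinds of balls, called \emph{cells}. Let $r_1=\theta/100$ and $r_2=r_1/50$. Among the real points at distance at most $r_1/40$ from $\Sigma_\theta$, choose a maximal $(r_1/40)$-separated subset. The balls of radius $r_1$ around its points are the real cells. Among the points of $\Sigma_\theta$ at distance more than $r_1/40$ from $\Sigma^G$, choose a maximal $G$-stable $(r_2/20)$-separated subset. The balls of radius $r_2$ around its points are the non-real cells. By \eqref{mid}, a non-real cell is disjoint from its conjugate.

Every cell $U$ is embedded. We identify it with the unit disc by a conformal coordinate $\zeta$ vanishing at its centre, compatibly with $G$, and we call $U'=\{|\zeta|\leq1/10\}$ its \emph{core}. The construction and a comparison of areas give the following properties.
\begin{itemize}
\item The cores cover $\Sigma_\theta$.
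\item There are at most $C\theta^{-2}(d+g)$ cells, by \eqref{area}.
\item Each cell meets at most $C$ others. Hence the cells fall into at most $C$ classes, called \emph{colours}, each of which is $G$-stable and consists of disjoint cells.
\item The cells lie within distance $\theta/10$ of $\Sigma_\theta$. Hence $\rho\geq\theta/2$ on them, and their union meets at most four rings of any neck.
\end{itemize}

In each core we choose $m$ discs $H_1,\dots,H_m$ of radius $\mu$ in the coordinate $\zeta$, making conjugate choices in conjugate non-real cells. These discs and their conjugates are the \emph{holes}; a real cell thus has $2m$ of them. We require that the closures of all the holes be pairwise disjoint and miss $B(\R)$, and that $w$ not vanish at their centres. As each cell meets at most $C$ others, all of comparable size, the holes can be chosen one after another with a radius $\mu>0$ depending only on $m$. If $a$ is the centre of a hole $H$, we set $\zeta_H=(\zeta-\zeta(a))/\mu$. We fix a radial smooth function $\tau:\CC\to[0,1]$, compactly supported in the unit disc and equal to $1$ near the closed disc of radius $1/2$, and we set $\tau_H=\tau(\zeta_H)$.

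A \emph{patch} is a cell or one of the sets $A^+$. By Lemma~\ref{tame}, the image of a patch by $p$ has diameter at most $C\theta$. So there is an index $j$ with $|p_j|\geq\frac12\max_i|p_i|$ on the whole patch. The functions $R_l=f_l(p/p_j)$ are holomorphic there. Since $X$ is smooth and the $f_l$ generate its ideal sheaf, we have
\begin{equation}\label{weight}
C^{-1}w\leq|R|\leq Cw,\qquad\text{where }|R|^2=|R_1|^2+\dots+|R_m|^2.
\end{equation}

\section{An approximate solution}\label{sec3}

\subsection{Extending the projection}

\begin{prop}\label{czero}
There is an equivariant continuous map $c_0:B(\CC)\to X(\CC)$ that is $C$-Lipschitz on $\Sigma$ and equal to $\varpi\circ p$ on $\{w\leq2\delta_0\}$. Moreover, on each $A^+$, either $c_0$ is constant, or $w<4\delta_0$ and $c_0=\varpi\circ p$.
\end{prop}

\begin{proof}
The manifold $X(\CC)$ is compact and simply connected \cite[Corollary~4.18]{De}. Hence a $\Lambda$-Lipschitz map from a subset of the unit disc to $X(\CC)$ extends to a $\Lambda'$-Lipschitz map on the disc, with $\Lambda'$ depending only on $\Lambda$ and $X$. This is classical (see \cite{LS}). One decomposes the complement of the closure of the subset into Whitney squares, and gives each vertex the value taken at a nearest point. One then maps the edges to shortest paths, and fills in the squares, by coning for short loops and by compactness for the others.

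By Lemma~\ref{tame}, we can fix $t_1\leq1/2$, depending only on $X$, such that the components of $\{\rho<t_1\}$ have images of diameter less than $\delta_0$. Call such a component \emph{near} if it meets $\{w\leq3\delta_0\}$, and \emph{far} otherwise. Set $c_0=\varpi\circ p$ on $\{w\leq2\delta_0\}$ and on the near components. On the far components, let $c_0$ be a fixed point of $X(\R)$.

Distinct components are at distance at least $\log2$ from one another, and the far ones are at distance at least $\delta_0/C$ from $\{w\leq2\delta_0\}$. So $c_0$ is equivariant and $C$-Lipschitz on $S=\{w\leq2\delta_0\}\cup\{\rho<t_1\}$. It extends smoothly over $Z$, and the last assertion holds once $2\theta<t_1$.

A point $z\in\Sigma\setminus S$ has $\rho(z)\geq t_1$ and lies at distance at least $\delta_0/C$ from $\Sigma^G$. By \eqref{mid}, there is $r>0$, depending only on $X$, such that the ball of radius $10r$ around $z$ is embedded and does not contain $\sigma z$. Choose a maximal $G$-stable $r$-separated subset of $\Sigma\setminus S$. Split it into at most $C$ classes, each $G$-stable and $10r$-separated.

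We treat these classes in turn. For each point $z$ of the current class, restrict the map constructed so far to the ball of radius $3r$ around $z$. Extend it to that ball as above, and retain the new values on the ball of radius $r$. We make conjugate choices at $z$ and $\sigma z$. Two points of the new domain both lie in the old domain, or both lie in one of the balls of radius $3r$, or are at distance at least $2r$. As $X(\CC)$ is bounded, the new Lipschitz constant is bounded in terms of the old one and of $X$. After the last class, the map is defined everywhere.
\end{proof}

Let $e$ be a measurable $(0,1)$-form with values in $c^*T_X$, for a continuous map $c:B(\CC)\to X(\CC)$. Denote by $|e|$ its pointwise norm for the hyperbolic and Fubini--Study metrics. We define
\begin{gather*}
[e]=\frac{\min(\rho,\theta)\,|e|}{w},\qquad
\|e\|_A=\sum_{\text{rings of }A}\ \sup_{\text{ring}}\,[e],\\
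\|e\|=\max\Big(\sup_{\Sigma_\theta}\,[e],\ \max_A\|e\|_A\Big).
\end{gather*}
Up to a factor $C$, the quantity $w[e]$ is the length of the coefficient of $d\bar\zeta$ on a cell, and of $d\bar v$ on $A^+$.

\begin{lem}\label{initial}
One has $\|\dbar c_0\|\leq C\theta$.
\end{lem}

\begin{proof}
At a point of $X(\CC)$, the differential of $\varpi$ is the orthogonal projection onto a complex subspace, so it is $\CC$-linear. Thus $\dbar\varpi$ vanishes along $X(\CC)$, and
\begin{equation}\label{proj}
|\dbar(\varpi\circ p)|\leq Cw\,|dp|\qquad\text{where }w<4\delta_0 .
\end{equation}
We use \eqref{proj} where $w<2\delta_0$, and the Lipschitz bound on $c_0$ elsewhere. This gives $[\dbar c_0]\leq C\theta$.

Let $A$ be a neck on which $c_0=\varpi\circ p$. In affine coordinates, $p$ has oscillation at most $C\theta$ on $A^+$. Its expansion in powers of $e^{2\pi iv}$ gives
\[
|dp/dv|\leq C\theta\,\big(e^{-2\pi(y-y_1)}+e^{-2\pi(y_2-y)}\big)\qquad\text{on }A.
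\]
Summing \eqref{proj} over the rings, we find $\|\dbar c_0\|_A\leq C\theta$.
\end{proof}

\subsection{Charts and spheres}\label{charts}
We recall the families of \cite[Proposition~3.5]{DGX}. Any point of $X(\CC)$ is $\psi(0)$ for a very free curve $\psi:\PP^1_\CC\to X_\CC$ \cite[IV.3.9]{Ko}. The curve $\varphi(t)=\psi(t^2)$ has derivative zero at $0$, and $H^1(\PP^1,\varphi^*T_X(-2))=0$. Hence the map that sends a rational curve to its first jet at $0$ is a submersion at $\varphi$.

Take a local section of this submersion, and a suitably dilated holomorphic chart $\kappa$ centred at $\psi(0)$ whose image contains $3\overline\BB$. We obtain a holomorphic map $\Phi$ to $X(\CC)$, defined near $\PP^1(\CC)\times2\overline\BB\times\overline\BB$, such that
\begin{equation}\label{Phi}
\kappa\,\Phi(t;x,\xi)=x+t\xi+t^2\Psi(t,x,\xi)
\end{equation}
for small $t$, with $\Psi$ holomorphic and bounded. At a real point we take $\kappa$ equivariant.

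We fix finitely many pairs $(\kappa,\Phi)$, together with their conjugates. We do so in such a way that the sets $\kappa^{-1}(\frac12\BB)$ cover $X(\CC)$, and that those with $\kappa$ equivariant cover $X(\R)$. We fix $\delta_1>0$, less than the injectivity radius of $X(\CC)$, such that the closed $\delta_1$-neighbourhood of each $\kappa^{-1}(\frac12\BB)$ in $X(\CC)$ lies in $\kappa^{-1}(\BB)$. Until the end of \S\ref{sec4}, distances between points of $X(\CC)$ are measured inside $X(\CC)$; this changes them by a bounded factor.

The image of a patch by $c_0$ has diameter at most $C\theta$. If the patch is $G$-stable, so is this image, which is therefore close to $X(\R)$ when $\theta$ is small. We can thus assign to each patch a pair $(\kappa,\Phi)$ such that $\kappa\circ c_0$ maps it into $\frac12\BB$. We take $\kappa$ equivariant for $G$-stable patches, and we make conjugate choices on the other pairs of conjugate patches.

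\subsection{Inserting the spheres}\label{insert}
Put $\lambda=\theta^{1/2}$. To the hole $H=H_l$ of a cell we attach the pair $(\kappa,\Phi)$ of this cell, the function $R_H=R_l$, and the meromorphic function
\[
t_H=\lambda R_H\,\zeta_H^{-k}.
\]
To $\sigma H$ we attach the conjugate data.

\begin{defn}
A \emph{configuration} $(c,Q)$ consists of the following.
\begin{enumerate}[(a)]
\item An equivariant map $c:B(\CC)\to X(\CC)$ of class $W^{1,4}$, such that $\dist(c,c_0)\leq\delta_1$ and such that $\dbar c/w$ is bounded for a smooth metric on $B(\CC)$.
\item For each hole $H$, a $\CC^n$-valued polynomial $Q_H$ in $\zeta_H$ of degree less than $k$. We require $Q_{\sigma H}$ to be conjugate to $Q_H$, and $\|Q\|=\max_H\sup_H|Q_H|\leq\lambda/2$.
\end{enumerate}
\end{defn}

On the annulus $\frac12\leq|\zeta_H|\leq1$ we have $|t_H|\leq C_k\lambda$. By \eqref{Phi}, we can define there
\[
V(z,x,Q_H)=\kappa\,\Phi(t_H;x,Q_H/\lambda)-x=R_H\zeta_H^{-k}Q_H+t_H^2\Psi .
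\]
A configuration determines an equivariant continuous map $s_{c,Q}:B(\CC)\to X(\CC)$. Writing $x=\kappa\circ c$ on a hole $H$, we set
\[
s_{c,Q}=\begin{cases}
c&\text{outside the holes},\\
\kappa^{-1}\big(x+\tau_HV(z,x,Q_H)\big)&\text{for }\frac12\leq|\zeta_H|\leq1,\\
\Phi(t_H;x,Q_H/\lambda)&\text{for }|\zeta_H|\leq\frac12 .
\end{cases}
\]
In the chart $\kappa$, put
\[
\Theta_H(z,x,Q_H)=(\mathrm{Id}+\tau_H\partial_xV)^{-1}\,V\,\dbar\tau_H ,
\]
extended by zero off the annulus. We regard $\Theta_H$ as a vector field in $x$ with coefficients in $(0,1)$-forms. The \emph{defect} of the configuration is the equivariant $c^*T_X$-valued form
\[
e=\dbar c+\sum_H\Theta_H(z,c,Q_H).
\]
On the annulus, $\dbar(\kappa\circ s_{c,Q})=(\mathrm{Id}+\tau_H\partial_xV)e$. Elsewhere, $s_{c,Q}$ is a holomorphic function of $(z,c(z))$, and $e=\dbar c$. Consequently
\begin{equation}\label{defect}
|\dbar s_{c,Q}|\leq C|e|.
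\end{equation}

For $x\in\frac32\BB$ and $\sup_H|Q_H|<\lambda$, both $t_H^2\Psi/R_H$ and $\partial_xV$ are bounded by $C_k\lambda^2$. Hence
\begin{equation}\label{Theta}
\Theta_H=R_H\big(\zeta_H^{-k}Q_H+\mathcal E_H\big)\dbar\tau_H,\qquad|\mathcal E_H|\leq C_k\lambda^2,
\end{equation}
where $\mathcal E_H$ is holomorphic in $(x,Q_H)$. With Lemma~\ref{initial}, this shows that the defect $e_0$ of $(c_0,0)$ satisfies
\begin{equation}\label{ezero}
\|e_0\|\leq C_k\theta .
\end{equation}

\begin{lem}\label{nonlinear}
Let $(c,Q)$ and $(c',Q')$ be configurations.
\begin{enumerate}[(i)]
\item In the chart attached to $H$, the difference $\Theta_H(z,c,Q'_H)-\Theta_H(z,c,Q_H)$ equals $R_H\zeta_H^{-k}(Q'_H-Q_H)\dbar\tau_H+\alpha$, where $[\alpha]\leq C_k\lambda\|Q'-Q\|$.
\item In the chart of any patch containing $z$, one has
\[
[\Theta_H(z,c',Q_H)-\Theta_H(z,c,Q_H)]\leq C_k\lambda\dist(c'(z),c(z)).
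\]
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (i) is Cauchy's estimate for $\mathcal E_H$ in the variable $Q_H$. By \eqref{weight} and \eqref{Theta}, the holomorphic vector field $\Theta_H(z,\cdot,Q_H)$ satisfies $[\Theta_H]\leq C_k\lambda$ on $\kappa^{-1}(\frac32\BB)$. As the atlas is finite, Cauchy's estimate gives (ii).
\end{proof}

\section{The correction method}\label{sec4}

The goal of this section is to prove Theorem~\ref{C}. The main point is the following proposition.

\begin{prop}\label{halve}
There is an integer $k$, depending only on $X$, such that the following holds for $\theta$ small. Let $(c,Q)$ be a configuration with $\dist(c,c_0)\leq\delta_1/2$ and $\|Q\|\leq\lambda/4$, whose defect satisfies $\|e\|\leq\theta^{3/4}$. Then there is a configuration $(c',Q')$, with defect $e'$, such that
\[
\|e'\|\leq\tfrac12\|e\|,\qquad\dist(c',c)\leq C_k\|e\|\,w,\qquad\|Q'-Q\|\leq C_k\|e\|.
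\]
\end{prop}

\subsection{Halving the defect}
We modify the configuration in at most $C$ rounds: one for the necks, then one for each colour. In the description of a round, $e$ and $\tilde e$ are the defects before and after it, and $\nu=\|e\|$. On each patch we work in its chart $\kappa$, where $\dbar$ is linear. We decompose the defect there as
\begin{equation}\label{divide}
e=\sum_{l=1}^mR_l\,e_l,\qquad e_l=\overline{R_l}\,e/|R|^2 .
\end{equation}
By \eqref{weight}, the coefficient of $d\bar\zeta$ (or of $d\bar v$) in $e_l$ is bounded by $C[e]$.

Each modification below is additive in $(\kappa\circ c,Q)$. On a pair of distinct conjugate patches we make conjugate modifications. On a $G$-stable patch we make the average of the modification described and of its conjugate. As $e$ and $\kappa$ are then equivariant, averaging preserves the linear identities and the bounds that follow.

\begin{Step}\label{neck}
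The round on the necks leaves $Q$ unchanged and moves $c$ by at most $C\nu w$. It achieves $\|\tilde e\|\leq C\nu$, and $\|\tilde e\|_A\leq C_k\lambda\nu$ for every neck $A$.
\end{Step}

\begin{proof}
Use the coordinate $\zeta=e^{2\pi iv}$ on $A^+$. Let $h_l$ be the solution of $\dbar h_l=\mathbf 1_Ae_l$ given by the Cauchy transform. The integral of $|\zeta'|^{-1}|\zeta-\zeta'|^{-1}$ over $\zeta'$ in a ring is bounded by an absolute constant, by scale invariance. Summing over the rings gives $|h_l|\leq C\nu$. So $F=\sum_lR_lh_l$ satisfies $\dbar F=\mathbf 1_Ae$ and $|F|\leq C\nu w$.

Let $\chi$ be a cutoff function with compact support in $A^+$, equal to $1$ on $A$, whose derivative in $v$ is bounded by $C$. Replace $\kappa\circ c$ by $\kappa\circ c-\chi F$. By Lemma~\ref{nonlinear}~(ii), we have on $A^+$
\[
\tilde e=\mathbf 1_{A^+\setminus A}\,e-F\dbar\chi+\alpha,
\]
where $\alpha$ is supported in the holes and $[\alpha]\leq C_k\lambda\nu$. The holes meet at most four rings of $A$, and $C_k\lambda\leq1$ for $\theta$ small. The claims follow.
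\end{proof}

\begin{Step}\label{cell}
The round on the cells of one colour moves $c$ by at most $C_k\nu w$ and $Q$ by at most $C_k\nu$. It changes nothing outside these cells. With $\varepsilon=C2^{-k}+C_k\lambda$, it achieves
\[
[\tilde e]\leq C[e]+\varepsilon\nu\ \text{ on these cells},\qquad[\tilde e]\leq\varepsilon\nu\ \text{ on their cores}.
\]
\end{Step}

\begin{proof}
Let $U$ be one of the cells, with holes $H_1,\dots,H_m$ centred at $a_1,\dots,a_m$ in the coordinate $\zeta$. Let $h_l$ be the solution of $\dbar h_l=\mathbf 1_{U'}e_l$ given by the Cauchy transform. It is bounded by $C\nu$, is holomorphic for $|\zeta-a_l|>1/5$, and vanishes at infinity.

Write the sum of the first $k$ terms of its expansion in powers of $(\zeta-a_l)^{-1}$ as $\zeta_{H_l}^{-k}q_l$. Here $q_l$ is a polynomial in $\zeta_{H_l}$ of degree less than $k$, with $\sup_{H_l}|q_l|\leq C_k\nu$. If $|\zeta|\geq1/2$ then $|\zeta-a_l|\geq2/5$, so that
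\begin{equation}\label{tail}
|h_l-\zeta_{H_l}^{-k}q_l|\leq C2^{-k}\nu\qquad\text{for }|\zeta|\geq1/2 .
\end{equation}
Put
\[
F=\sum_lR_l\Big(h_l-(1-\tau_{H_l})\zeta_{H_l}^{-k}q_l\Big).
\]
Then $|F|\leq C_k\nu w$, and
\begin{equation}\label{dF}
\dbar F=\mathbf 1_{U'}e+\sum_lR_l\,\zeta_{H_l}^{-k}q_l\,\dbar\tau_{H_l}.
\end{equation}

Let $\chi=\tau(\zeta)$. Replace $\kappa\circ c$ by $\kappa\circ c-\chi F$, and $Q_{H_l}$ by $Q_{H_l}+q_l$. By Lemma~\ref{nonlinear}, the change in the $\Theta_H$ cancels the contribution of the sum in \eqref{dF}, up to a form $\alpha$ with $[\alpha]\leq C_k\lambda\nu$. Therefore
\[
\tilde e=\mathbf 1_{U\setminus U'}\,e-F\dbar\chi+\alpha\qquad\text{on }U.
\]
By \eqref{tail}, we have $[F\dbar\chi]\leq C2^{-k}\nu$. Passing from the chart back to the Fubini--Study metric costs a factor $C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{halve}]
Perform Step~\ref{neck}, then Step~\ref{cell} for each colour. Enlarge the constants in $\varepsilon$ so that it also bounds the factor $C_k\lambda$ of Step~\ref{neck}, and suppose that $\varepsilon\leq1$. Let $e$ again denote the initial defect.

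Each round multiplies the norm of the defect by at most $C$. For the sums over rings, this uses that the cells meet at most four rings of a neck. Hence $\nu\leq C\|e\|$ in all rounds, which gives the bounds on $c'$ and $Q'$. Since $C_k\theta^{3/4}$ is small compared with $\lambda$ and $\delta_1$, all the intermediate pairs are configurations.

A point of $\Sigma_\theta$ lies in a core. After the corresponding round, the defect at this point has size at most $C\varepsilon\|e\|$. Each later round multiplies this size by at most $C$ and adds at most $C\varepsilon\|e\|$. The same reasoning applies to the sum over the rings of a neck, starting from Step~\ref{neck}. We obtain
\[
\|e'\|\leq C\varepsilon\|e\|\leq(C2^{-k}+C_k\lambda)\|e\|.
\]
It remains to choose $k$ large, and then $\theta=\lambda^2$ small.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}\label{end}
Fix $k$ as in Proposition~\ref{halve}. From now on, $C_k$ is a constant $C$. Apply the proposition repeatedly, starting from $(c_0,0)$. By \eqref{ezero}, the defect after $j$ applications has norm at most $2^{-j}C\theta$. The accumulated changes in $c$ and $Q$ are at most $C\theta w$ and $C\theta$. As $\lambda=\theta^{1/2}$, the hypotheses of the proposition persist when $\theta$ is small.

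The configurations converge uniformly to a pair $(c,Q)$ with
\begin{equation}\label{close}
\dist(c,c_0)\leq C\theta w .
\end{equation}
The associated maps converge uniformly to $s=s_{c,Q}$. By \eqref{defect}, $\dbar s=0$ in the sense of distributions, in local charts over $\Sigma$. So $s$ is holomorphic on $\Sigma$, hence on $B(\CC)$ by continuity. Being equivariant, it is a morphism $B\to X$. We take $\theta=\eta/C$ with $C$ large, and check the three assertions.

(i) Scaling $Q$ to $0$ and moving $c$ to $c_0$ along short geodesics gives a homotopy from $s$ to $s_{c_0,0}$. On a hole $H$, the latter map is homotopic, relative to $\partial H$, to $\Phi(\tau_Ht_H;\kappa\circ c_0,0)$. Indeed the two maps agree for $|\zeta_H|\leq1/2$ and on $\partial H$, and they take values in one coordinate ball in between. On the other hand $c_0=\Phi(0;\kappa\circ c_0,0)$ on $H$. The map $\tau_Ht_H:(\overline H,\partial H)\to(\PP^1(\CC),0)$ has degree $k$, the order of its pole. So the homology classes of $s$ and $c_0$ differ, for each hole, by $k$ times the class of a curve of the family $\Phi$. These curves have degree at most $C$.

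By Proposition~\ref{czero} and \eqref{area}, the pull-back of the Fubini--Study form by $c_0$ has integral at most $C(d+g)$. Counting the holes, we get $\deg s\leq C\theta^{-2}(d+g)$.

(ii) On $B(\R)$ we have $s=c$ and $c_0=\varpi\circ p$, so \eqref{close} applies.

(iii) Let $z_0$ be a point of multiplicity $j$ in $p^{-1}(X)$. By \eqref{weight}, $w=O(|z-z_0|^j)$ in a local coordinate. As $z_0$ is not the centre of a hole, $t_H=O(w)$ near $z_0$ whenever $z_0\in\overline H$. It follows from \eqref{Phi} and \eqref{close} that $\dist(s,p)=O(w)$ near $z_0$. Thus $s$ and $p$ agree modulo $(z-z_0)^j$.\qed

\section{Best approximation}\label{sec5}

\subsection{The comparison theorem}

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose that $X$ is rationally connected, and let $0<\eta\leq1$. Choose $\delta'\leq\delta_0$ such that $\|d\varpi\|\leq1+\eta/2$ within distance $\delta'$ of $X(\CC)$. Let $p:B\to\PP^N$ have degree at most $d$ and satisfy $\dist(p,u)<\delta'$ on $B(\R)$. If $p$ is constant, put $s=\varpi\circ p$. Otherwise, let $s$ be given by Theorem~\ref{C} for $\eta/2$. Since $\varpi\circ u=u$, we have on $B(\R)$
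\[
\dist(s,u)\leq\dist(s,\varpi\circ p)+\dist(\varpi\circ p,\varpi\circ u)\leq(1+\eta)\dist(p,u).
\]
Taking the infimum over $p$ proves the last assertion. With $\eta=1$, it also proves \eqref{compare} when $E_d(u,\PP^N)<\delta'$. In the remaining case, a constant map to $X(\R)$ suffices.

Conversely, assume \eqref{compare} and $\dim X>0$. Let $x\in X(\R)$ and let $\xi\neq0$ be a real tangent vector at $x$. Parametrize $\PP^1(\R)$ by an angle $\vartheta$. In an affine chart around $x$, the map $p_t=x+t\cos(\vartheta)\,\xi$ has degree $2$ and lies within $O(t^2)$ of the loop $\varpi\circ p_t$. By \eqref{compare}, there are rational curves in $X$, of degree at most $2C$, that pass within $O(t^2)$ of both $x+t\xi$ and $x-t\xi$.

Let $\Gamma\subset X\times X$ be the Zariski closure of the constructible set of pairs joined by a rational curve of degree at most $2C$. Letting $t$ tend to $0$, we see that the strict transform of $\Gamma$ in the blow-up of the diagonal contains every real point of the exceptional divisor. These points are Zariski dense in that divisor. The strict transform of a proper closed subset cannot contain the exceptional divisor, so $\Gamma=X\times X$. Hence $X$ is rationally connected.
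\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary~\ref{B}]
After a quadratic Veronese embedding, we may assume that $X(\R)$ lies in an affine chart. By Theorem~\ref{A}, it is then enough to approximate each coordinate of $u$ by real rational functions. Assertions (1) and (2) follow from the theorems of Jackson and Bernstein on trigonometric polynomials \cite[Chapter~7]{DL}.

For (3), choose the angle $\vartheta$ so that $u$ is analytic near $\vartheta=0$ and $\vartheta=\pi$. Each coordinate can be written as $a(\cos\vartheta)+b(\cos\vartheta)\sin\vartheta$, with $a$ and $b$ continuous and piecewise analytic on $[-1,1]$. Such functions have rational approximations of degree $d$ with error $O(e^{-c\sqrt d})$. This is the extension by Sz\"usz and Tur\'an (see \cite{Tu}) of Newman's theorem on $|x|$ \cite{Ne}.
\end{proof}

\begin{rmks}\label{sharp}
Let $X$ be as in Theorem~\ref{A}, rationally connected and of positive dimension.

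(i) If $u$ is induced by a morphism $\PP^1\to X$ of degree $d$, then $E_d(u,\PP^N)=0$, while $E_{d'}(u,X)>0$ for $d'<d$. So the degree in \eqref{compare} must grow at least linearly in $d$.

(ii) Near a real point, some affine coordinate is a submersion on $X(\R)$. Every continuous function on the circle is therefore, after scaling and translation, a coordinate of a loop in $X(\R)$ with the same regularity. Lower bounds for real functions thus hold for $X$ too. For instance, the order $\sqrt d$ in Corollary~\ref{B}~(3) is optimal \cite{Ne}. Likewise, $E_d(u,\PP^N)$ can tend to zero arbitrarily slowly. A factor less than $1$ in place of $1+\eta$ would force polynomial decay, so it is impossible.

(iii) We do not know whether the term $g$ is needed in Theorems~\ref{A} and~\ref{C}.
\end{rmks}

\section{Fibrations}\label{sec6}

\subsection{Proof of Theorem~\ref{D}}
We run the argument of \S\S\ref{sec2}--\ref{sec4} with sections in place of maps. The one new feature is a fixed region $P$, containing $K$ and the points with singular fibre, which is treated as an additional neck. We may assume that the fibres have positive dimension and that $p$ is not a section. Constants may now depend on $\kX$, $\Omega$, $u_0$ and $K$. They do not depend on $p$ or $\theta$, nor on $\delta$ once it is small.

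\subsubsection{The metric}
Choose real coordinates on $\PP^N$ so that none of the linear forms $x_i$ and $x_i+x_j$ vanishes identically on the image by $u_0$ of a component of $\Omega$. Fix a projective embedding of $B$, and add to $Z$ the finite set that \S\ref{sec2} associates with this embedding. Then $\operatorname{area}(\Sigma)\leq C(d+1)$. Lemma~\ref{tame} holds both for $p$ and for the inclusion of $\Sigma$ in $B(\CC)$, the latter carrying a fixed smooth $G$-invariant metric.

Choose $G$-stable compact subsurfaces $P\subset P^+\subset\Omega$ with smooth boundary. We require that the interior $P^\circ$ contain $K$ and the points with singular fibre, and that $P$ lie in the interior of $P^+$. We also require that $P^+\setminus P^\circ$ miss the added finite set and the zeros of the above linear forms along $u_0$.

For $\delta$ small, $Z$ then misses a fixed neighbourhood of $P^+\setminus P^\circ$. On a smaller fixed neighbourhood, the hyperbolic metric is comparable with the fixed metric, by the Schwarz--Pick lemma and Lemma~\ref{tame}. Short loops through its points are contractible in $\Sigma$, so $\rho\geq1/C$ there. Thus each $A^+$ lies in $P^\circ$ or is disjoint from $P^+$.

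We discard the necks that lie in $P^\circ$, and we build the cells from $\Sigma_\theta\setminus P^\circ$ instead of $\Sigma_\theta$. The cells meet $P$ only in a strip of width $C\theta$ along $\partial P$. In particular they miss $K$, and all patches lie in a fixed compact set $L$ over which $\kX$ is smooth. For the $R_l$ on a patch, we take local generators of the ideal of $\kX$, from a fixed finite collection, evaluated along the graph of $p$. Then \eqref{weight} holds.

\subsubsection{The approximate solution}
Let $\varpi$ be the fibrewise nearest point projection. It is smooth near $\kX(\CC)$ over $L$, and near $u_0(P^+)$, because a holomorphic section of a regular model lies in the smooth locus of the fibration. Along $\kX(\CC)$, its differential is the projection onto $T_\kX$ with kernel the vertical normal space. This is $\CC$-linear, so \eqref{proj} holds with $|dp|+|dz|$ in place of $|dp|$.

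The proof of Proposition~\ref{czero} now yields a section $c_0$, equal to $\varpi\circ p$ on $P^+\cup B(\R)$, after two changes. First, on a far component we use a local holomorphic section from a fixed finite collection. Conjugate choices are possible because no far component is $G$-stable: a connected $G$-stable subset of $B(\CC)$ of small diameter meets $B(\R)$, where $w\leq\delta$. Second, we extend over the balls of radius $3r$ in smooth trivializations of $\kX(\CC)$, from a fixed finite collection covering $L$. The fibres there are rationally connected, hence simply connected. Lemma~\ref{initial} holds with the same proof.

In \S\ref{charts} we use finitely many fibrewise charts over $L$. The vanishing of $H^1$ used there also shows that the relative first jet map is a submersion. So $\Phi$ can be chosen holomorphic in the base point $z$, with values in $\kX_z(\CC)$. The formulas of \S\ref{insert} and Steps~\ref{neck} and~\ref{cell} are unchanged, with the vertical tangent bundle in place of $T_X$.

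\subsubsection{The round on $P$}
By \cite[Proposition~A.10~(i)]{BW}, a neighbourhood of $u_0(\Omega)$ in $\kX(\CC)$ is equivariantly biholomorphic, over $\Omega$, to a neighbourhood of the zero section of the normal bundle. This is our chart $\kappa$ over $P^+$. Disregarding $G$, the bundle is trivial, since $\Omega$ is an open Riemann surface. Cartan's Theorem~A, on a Stein neighbourhood of the graph of $u_0$ in $B(\CC)\times\PP^N(\CC)$, provides finitely many generators of the ideal of $\kX$ near $u_0(P^+)$. They give functions $R_l$ satisfying \eqref{weight} on $P^+$.

The surface $\Omega$ has a Cauchy kernel \cite{BS}, which is bounded on $P^+\times P^+$ by $C/\dist(z,z')$ for the fixed metric. Using it and \eqref{divide}, we solve $\dbar F=\mathbf 1_Pe$ as in Step~\ref{neck}. We make $F$ equivariant by averaging, and replace $\kappa\circ c$ by $\kappa\circ c-\chi F$. Here $\chi$ is a fixed invariant cutoff function, equal to $1$ on $P$ and supported in the interior of $P^+$.

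We first apply this operation to $c_0$ and the form $\dbar c_0$. On $P^+$, Cauchy's estimates bound $dp$ for the fixed metric, so this form has size at most $Cw$ for that metric. Hence $|F|\leq Cw\leq C\delta$. For $\delta$ small, we obtain a section $c_1$, holomorphic on $P^\circ$, with
\[
\dist(c_1,c_0)\leq\min(Cw,\delta_1/4),\qquad\|\dbar c_1\|\leq C\theta .
\]
We start the iteration from $(c_1,0)$, and add the round on $P$ to Step~\ref{neck}.

At every stage, the defect vanishes on $P$ outside the cells. So $\mathbf 1_Pe$ is supported in a strip of width $C\theta$ along $\partial P$, where its size for the fixed metric is at most $C\nu w/\theta$. The integral of $1/\dist(z,\cdot)$ over this strip is at most $C\theta\log(1/\theta)$. Therefore
\[
|F|\leq C\log(1/\theta)\,\nu w,\qquad[F\dbar\chi]\leq C\theta\log(1/\theta)\,\nu .
\]
By Lemma~\ref{nonlinear}~(ii), the $\Theta_H$ change by forms $\alpha$ with $[\alpha]\leq C_k\lambda\log(1/\theta)\nu$.

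Thus the round achieves $[\tilde e]\leq\varepsilon\nu$ on $P$ and $[\tilde e]\leq C\nu$ on $P^+$, where now $\varepsilon=C2^{-k}+C_k\lambda\log(1/\theta)$. As $\lambda\log(1/\theta)$ tends to zero with $\theta$, the proof of Proposition~\ref{halve} applies. Its only change is an extra factor $\log(1/\theta)$ in the bound on $\dist(c',c)$.

Fix $\theta$ small. The iteration converges as in \S\ref{end}, to a pair $(c,Q)$ with $\dist(c,c_0)\leq Cw$. The section $s=s_{c,Q}$ is algebraic. The proofs of (i) and (iii) in \S\ref{end} give the degree bound and the interpolation. Finally, $s=c$ and $c_0=\varpi\circ p$ on $B(\R)\cup K$, so $\dist(s,p)\leq Cw$ there.\qed

\subsection{Tight approximation}

\begin{cor}[{Wu \cite[Theorem~1]{Wu}}]\label{tight}
Smooth proper rationally connected varieties over $\R(B)$ satisfy the tight approximation property.
\end{cor}

\begin{proof}
By \cite[Theorem~3.1]{BW}, we may use a projective regular model $\kX\subset B\times\PP^N$. Take $K$, $\Omega$, a section $u$ and finitely many jets as in \cite[Proposition~2.2]{BW}. Shrink $\Omega$ so that it is not dense and no point of its boundary has a singular fibre.

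The points outside $\Omega$ with singular fibre are not real. We add to $\Omega$ conjugate pairs of small discs around them, carrying conjugate local sections, which exist by \cite{GHS}. If $\Omega$ is still empty, we add any such pair of discs. After shrinking once more, $u$ is holomorphic near $\overline\Omega$.

By tight approximation for $\PP^N$ \cite[Theorem~4.2]{BW}, the map $u$ is a uniform limit on $\Omega$ of morphisms $B\to\PP^N$ with the prescribed jets. Theorem~\ref{D}, with $u_0=u$, turns them into sections with the same jets that converge to $u$ on $K$.
\end{proof}

\begin{rmk}\label{bad}
In Theorem~\ref{D}, the hypothesis $w\leq\delta$ on $B(\R)$ alone is not enough. Let $\kX\to\PP^1$ be the blow-up of $\PP^1\times\PP^2$ along a smooth real cubic $E\subset\{0\}\times\PP^2$, with exceptional divisor $Y$. Embed it so that its real points map into an affine chart of $\PP^N$. Let $s_0$ be a section that meets $Y$, at a point $x$.

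Choose a small loop in $Y(\R)$ based at $x$, away from the other component of the fibre, with non-constant image in $E$. Approximate it by a real rational map $q$ with $q(\infty)=x$. The maps
\[
p_t(b)=s_0(b)+q(b/t)-x
\]
have degree bounded independently of $t$. They are as close to $\kX$ over $\PP^1(\R)$ as we wish, if $q$ is accurate and $t$ is small.

Suppose that sections of bounded degree were comparably close to the $p_t$. As $t\to0$, a subsequence would degenerate to a finite union of rational curves, containing a connected subset of $Y$ with non-constant image in $E$. This is impossible, since $E$ has genus $1$.
\end{rmk}

\end{document}
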